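\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{Qu}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{section}

\title[Singularities of cluster algebras of finite type]{Singularities of cluster algebras of finite type: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Benito, Faber, Mourtada and Schober, of the singularities of finite type cluster algebras with trivial coefficients. All Dynkin types, over every field, are deduced from one normal form for continuant polynomials. The local models are obtained in the Zariski topology.
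\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra is generated by rational functions that arise from an initial seed by repeated mutation. Fomin and Zelevinsky \cite{FZ} showed that those with finitely many seeds correspond to Dynkin diagrams. Benito, Faber, Mourtada and Schober \cite[Theorem~A]{BFMS} determined the singularities of these algebras for trivial coefficients. The answer depends on the diagram, on its rank modulo $4$ and on the characteristic, and it is reached through a separate computation for each type. This suggests the following

\begin{Qu}
Is there one local statement from which the whole list can be read off?
\end{Qu}

Several earlier results point in this direction. The singular points in type $A$ were found by Chapoton \cite{Ch}; see also Muller, Rajchgot and Zykoski \cite[Proposition~A.1]{MRZ}. Muller \cite{Mu} studied local properties of cluster algebras by inverting cluster variables. The classification was extended to non-trivial coefficients in \cite{BFMS2}. Closest to this note is the work of Faber and Schober \cite{FS}, who regard the diagrams of type $A,D,E$ as stars and classify the singularities for all star-shaped quivers. They refer to \cite{BFMS,BFMS2} for type $A$, and the types $B,C,F,G$ lie outside their setting.

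\begin{Not}
We fix a field $K$ of characteristic $p\geq 0$ and write $\A^N=\A^N_K$. For a Dynkin diagram $\Delta$, let $\cA(\Delta)$ be its cluster algebra over $K$ with trivial coefficients, and put $X(\Delta):=\Spec\cA(\Delta)$. Points need not be closed. The singular locus is the set of non-regular points, with its reduced structure. We write $Y[1/f]$ for the open subset of $Y$ on which $f$ does not vanish.
\end{Not}

To state the theorem, put
\[
q_m:=s_1s_2+s_3s_4+\dots+s_{2m-1}s_{2m},\qquad q_0:=0 .
\]
The singularity of \emph{type $A_1$ in $\A^N$} is the origin of $V(q_m)$ if $N=2m$, and the origin of $V(s_0^2+q_m)$ if $N=2m+1$. The singularity of \emph{type $A_2$} is the origin of $V(s_0^3+s_1s_2)\subset\A^3$. A \emph{cylinder} over a singularity $(Y,0)$ is $Y\times\A^k$, considered at a point of $\{0\}\times\A^k$. Every local description below is an isomorphism of Zariski open neighbourhoods, so it also holds after completion.

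\begin{MainThm}[{\cite[Theorem~A]{BFMS}}]\label{Thm:A}
Let $K$ be any field.
\begin{enumerate}
\item For $n\geq2$, the variety $X(A_n)$ is singular exactly when $n\equiv3\bmod 4$, or $p=2$ and $n$ is odd. It then has one singular point, of type $A_1$.

\item For $n\geq2$, the variety $X(B_n)$ is singular exactly when $n\equiv3\bmod4$ or $p=2$. It then has one singular point, of type $A_1$.

\item For $n\geq3$, the variety $X=X(C_n)$ is singular exactly when $p=2$. In that case $\Sing X\cong X(A_{n-2})$, and the following holds.
\begin{enumerate}
\item For even $n$, the singular locus is regular, and along it $X$ is a cylinder over the $A_1$-singularity in $\A^3$.
\item For $n=2m+1$, the singular locus has a unique singular point $0$, of type $A_1$. At $0$, the variety $X$ is isomorphic to $V(uv+q_m^2)\subset\A^{2m+2}$ at the origin. At its other singular points, $X$ is as in (a).
\item For $n=3$, the singular locus consists of two lines meeting transversally at $0$.
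\end{enumerate}

\item For $n\geq4$, the variety $X=X(D_n)$ has a closed embedding in $\A^{n+2}$ with the following properties.
\begin{enumerate}
\item For $n=4$, the singular locus is the union of the six coordinate axes. At the singular points other than the origin, $X$ is a cylinder over the $A_1$-singularity in $\A^4$.
\item Suppose that $n$ is odd, or that $p\neq2$ and $n\equiv2\bmod4$. Then $\Sing X=Y_0$ is irreducible and regular of dimension $n-3$, and along it $X$ is a cylinder over the $A_1$-singularity in $\A^4$.
\item In the remaining cases, $\Sing X=Y_0\cup Y_1\cup\dots\cup Y_4$. Here $Y_1,\dots,Y_4$ are coordinate axes, and $Y_0$ is irreducible of dimension $n-3$. The only singular point of $Y_0$ is the origin, and it is of type $A_1$. Away from the origin, $X$ is a cylinder over the $A_1$-singularity in $\A^4$ along $Y_0$, and over the one in $\A^n$ along $Y_1,\dots,Y_4$.
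\end{enumerate}
In (a) and (c) we have $n=2m+2$, and at the origin $X$ is the intersection $V(uv-\tilde u\tilde v,\ uv-q_m)$ of two hypersurface singularities of type $A_1$.

\item The variety $X(E_7)$ is singular exactly when $p=2$. Its singular locus is then a regular surface, along which it is a cylinder over the $A_1$-singularity in $\A^6$.

\item The variety $X(G_2)$ is singular exactly when $p=3$. It then has one singular point, of type $A_2$.

\item The varieties $X(E_6)$, $X(E_8)$ and $X(F_4)$ are regular.
\end{enumerate}
\end{MainThm}

In \cite{BFMS}, parts (4)(a) and (5) speak of a cylinder cut by a transversal regular hypersurface. This follows from the form above, since $Y\times\A^k$ is cut out of $Y\times\A^{k+1}$ by the last coordinate.

The proof in \cite{BFMS} reduces each type to at most three equations and analyses the maximal minors of their Jacobian matrix. It then finds coordinate changes at the singular points. We obtain the singular points and their local equations in a single step, and no minors occur. As in \cite{FS}, we view the diagram as a star, each arm of which contributes one continuant polynomial. A short induction shows that a continuant is a local coordinate everywhere, except at one point at most, where it equals $\pm1+q_m$. Hence the equation of an arm can either be discarded or is already a quadric in normal form.

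The presentation by arms is taken from \cite[Section~2]{FS}; we only allow a multiple edge at the centre in addition. For quivers, the resulting local models are those of \cite[Theorem~A]{FS}. Removing an exchange relation by inverting a variable is an idea from \cite{Ch,Mu}. What we contribute is the short derivation of the entire theorem. Beyond elementary commutative algebra, it uses only the standard facts on cluster algebras recalled in Section~\ref{S:basics}.

Section~\ref{S:cont} proves the normal form for continuants, and Section~\ref{S:stars} applies it to stars. Theorem~\ref{Thm:A} is then read off in Section~\ref{S:quiver} for quivers and in Section~\ref{S:nonquiver} for the other types.

\section{Background on cluster algebras}\label{S:basics}

Let $B=(b_{ik})$ be a skew-symmetrizable integer matrix of size $n$, and draw an arrow $i\to k$ when $b_{ik}>0$. Mutating the seed $((x_1,\dots,x_n),B)$ in direction $k$ replaces $x_k$ by the element $y_k$ given by the \emph{exchange relation}
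\begin{equation}\label{eq:ex}
x_ky_k=\prod_{b_{ik}>0}x_i^{b_{ik}}+\prod_{b_{ik}<0}x_i^{-b_{ik}} .
\end{equation}
The algebra $\cA(\Delta)$ comes from a matrix $B$ for which the numbers $-|b_{ik}|$, $i\neq k$, are the off-diagonal entries of the Cartan matrix of $\Delta$. The signs in $B$ amount to an orientation of the tree $\Delta$. We may choose it freely, because any two orientations are related by mutations at sinks and sources \cite[Proposition~9.2]{FZ}. Such a seed is acyclic, so the following theorem applies.

\begin{Thm}[{\cite[Theorem~1.20 and Corollary~1.21]{BFZ}}]\label{Thm:BFZ}
The cluster algebra of an acyclic seed is generated by $x_1,y_1,\dots,x_n,y_n$, and \eqref{eq:ex} is a complete set of relations.
\end{Thm}

\begin{Rem}
The theorem is stated in \cite{BFZ} over $\mathbb Z$. For connected diagrams of rank at least $2$, the argument given there works over $K$. Indeed, number the vertices so that $i\to k$ implies $i<k$. The lexicographically smallest term of the Laurent polynomial $y_k$ is then $x_k^{-1}$ times a monomial in $x_{k+1},\dots,x_n$, with coefficient $1$. So the monomials divisible by no $x_ky_k$, which span the quotient by \eqref{eq:ex}, have distinct smallest terms and remain linearly independent over $K$.

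Rank one occurs only in Theorem~\ref{Thm:A}(3) for $n=3$. There, as in \cite{BFMS}, $\cA(A_1)$ stands for $K[x,y]/\langle xy-2\rangle$.
\end{Rem}

We test regularity with two elementary facts, valid over any field. A hypersurface in $\A^N$ is regular wherever some partial derivative of its equation does not vanish. A subscheme of $\A^N$ is singular at $\xi$ if its ideal is non-zero and contained in $\mathfrak m_\xi^2$, since its embedding dimension at $\xi$ then exceeds its dimension.

\section{A normal form for continuant polynomials}\label{S:cont}

For $r\geq0$, let $W_r$ be the affine scheme with variables $x_1,\dots,x_r,y_1,\dots,y_{r-1}$ and relations
\begin{equation}\label{eq:arm}
x_iy_i=x_{i-1}+x_{i+1}\quad(1\leq i<r),\qquad\text{where } x_0:=1 .
\end{equation}
Solving for $x_2,\dots,x_r$ in turn shows that $W_r=\A^r$, with coordinates $x_1,y_1,\dots,y_{r-1}$. The function $P_r:=x_r$ on $W_r$ is the \emph{continuant polynomial}. It has degree $r$; for example, $P_0=1$, $P_1=x_1$ and $P_2=x_1y_1-1$. At the origin $o\in W_r$ the relations read $x_{i+1}=-x_{i-1}$, so
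\begin{equation}\label{eq:origin}
x_{2j+1}(o)=0,\qquad x_{2j}(o)=(-1)^j .
\end{equation}

Where $x_{r-1}$ is invertible, we may solve the last relation for $y_{r-1}$ instead of $x_r$. This gives, for $r\geq1$ (trivially so for $r=1$),
\begin{equation}\label{eq:one}
W_r[1/x_{r-1}]=W_{r-1}[1/P_{r-1}]\times\A^1,\quad\text{with $P_r$ the coordinate on $\A^1$.}
\end{equation}
For $r\geq2$, apply \eqref{eq:one} to $W_{r-1}$ and adjoin the free variable $y_{r-1}$. We obtain
\begin{equation}\label{eq:two}
W_r[1/x_{r-2}]=W_{r-2}[1/P_{r-2}]\times\A^2,\qquad P_r=x_{r-1}y_{r-1}-P_{r-2},
\end{equation}
where $x_{r-1},y_{r-1}$ are the coordinates on $\A^2$.

A \emph{chart} at $\xi\in W_r$ is an open immersion of a neighbourhood of $\xi$ into $\A^r$. A function \emph{is a coordinate at $\xi$} if it is a component of some chart at $\xi$; it need not vanish there.

\begin{prop}\label{Prop:key}
Let $\xi\in W_r$.
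\begin{enumerate}
\item Unless $r$ is even and $\xi=o$, the function $P_r$ is a coordinate at $\xi$.
\item If $r=2m$, there is a chart sending $o$ to the origin in which $P_r=(-1)^m+q_m$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $r$, the cases $r=0,1$ being clear. Let $r\geq2$. If $r$ is even, then \eqref{eq:origin} shows that $o$ lies in the open set \eqref{eq:two} and corresponds to $(o,0,0)$. By induction $P_{2m}=(-1)^m+x_{r-1}y_{r-1}-q_{m-1}$ near this point, and changing the signs of $s_2,s_4,\dots$ gives (2).

If $x_{r-1}(\xi)\neq0$, then (1) follows from \eqref{eq:one}. Suppose that $x_{r-1}(\xi)=0$. Then $x_{r-2}(\xi)\neq0$, because by \eqref{eq:arm} two consecutive zeros would propagate down to $x_0=1$. So $\xi$ lies in \eqref{eq:two}; let $\xi'$ be its image in $W_{r-2}$. If $y_{r-1}(\xi)\neq0$, then $P_r$ can replace the coordinate $x_{r-1}$. If $P_{r-2}$ is a coordinate at $\xi'$, then $P_r$ can replace that coordinate. By induction, the only case left is that $r$ is even and $\xi=(o,0,0)=o$.
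\end{proof}

A multiplicative relative of part (2) is the factorization of continuants studied by Boalch \cite{Bo}.

We need one level set of the continuant, namely
\[
L_r:=V(P_r+1)\subset W_r\qquad(r\geq1).
\]
We call $r$ \emph{special} if $o\in L_r$. By \eqref{eq:origin},
\begin{equation}\label{eq:special}
r\text{ is special}\iff r\equiv2\bmod4,\ \text{ or }\ p=2\text{ and $r$ is even.}
\end{equation}

\begin{cor}[{cf.\ \cite[Section~3]{BFMS}}]\label{Cor:L}
The hypersurface $L_r$ is reduced. It is regular if $r$ is not special. If $r$ is special, its only singular point is $o$, which is of type $A_1$. Moreover, $L_2$ is the union of the two coordinate axes, and $L_r$ is irreducible for $r\geq3$.
\end{cor}

\begin{proof}
Everything except irreducibility follows from Proposition~\ref{Prop:key} and $P_2+1=x_1y_1$. Let $r\geq3$. The polynomial $P_r+1=y_{r-1}P_{r-1}-(P_{r-2}-1)$ has degree one in $y_{r-1}$, so it suffices to show that a common factor $h$ of $P_{r-1}$ and $P_{r-2}-1$ is constant. As $P_{r-2}-1$ is non-zero and does not involve $y_{r-2}$, neither does $h$. Hence $h$ divides the coefficient of $y_{r-2}$ in $P_{r-1}$, which is $P_{r-2}$. Thus $h$ divides $1$.
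\end{proof}

\section{Dynkin diagrams as stars}\label{S:stars}

Every Dynkin diagram $\Delta$ of rank at least $2$ consists of a \emph{centre} and simply laced paths, its \emph{arms}, each joined to the centre at one end. An arm with $r-1$ vertices has \emph{weight} $r$; an arm of weight $1$ is empty. We orient all edges towards the centre and number each arm starting from its free end.

Let $t$ be the cluster variable at the centre and $t'$ its mutation. The exchange relations along arm $a$, of weight $r_a$, are the relations \eqref{eq:arm} with $x_{r_a}$ replaced by a power $t^{d_a}$. Let $z_a:=x_{r_a-1}$ be the last variable of this arm, and let $e_a$ be its exponent in the exchange relation at the centre. By Theorem~\ref{Thm:BFZ}, the variety $X=X(\Delta)$ is the subscheme of $\A^2\times\prod_aW_{r_a}$ given by
\begin{equation}\label{eq:star}
P_{r_a}=t^{d_a}\quad\text{for every arm }a,\qquad\qquad tt'=1+\prod_az_a^{e_a}.
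\end{equation}
The data are listed below. Exponents that are not shown equal $1$, and the convention distinguishing $B_n$ from $C_n$ is that of \cite{BFMS}.
\[
\begin{array}{c|c}
\Delta&(r_1,r_2,\dots)\\ \hline
A_n&(2,\,n-1)\\
D_n&(2,\,2,\,n-2)\\
E_n&(2,\,3,\,n-3)
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
\Delta&(r_1,r_2,\dots)&\text{exponent}\\ \hline
B_n&(2,\,n-1)&e_1=2\\
C_n&(2,\,n-1)&d_1=2\\
F_4&(2,\,3)&d_2=2\\
G_2&(2)&d_1=3
\end{array}
\]
The first arm always has weight $2$. We write $u,v$ for its coordinates, so that $z_1=u$ and its equation is $uv=1+t^{d_1}$.

\begin{lemma}\label{L:zero}
A neighbourhood of $V(t)$ in $X$ is isomorphic to a neighbourhood of $V(t)$ in the hypersurface
\[
tt'=1+u^{e_1}\prod_{a\geq2}P_{r_a-1}\qquad\text{in }\ \A^3\times\prod_{a\geq2}W_{r_a-1}.
\]
In particular, $X$ is regular along $V(t)$, except possibly if $\Delta=B_n$ and $p=2$.
\end{lemma}

\begin{proof}
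Invert all $z_a$. By \eqref{eq:one}, each $P_{r_a}$ becomes a free coordinate, which we eliminate by $P_{r_a}=t^{d_a}$. Only the displayed equation remains. No point with $t=0$ is lost on either side, since $\prod_az_a^{e_a}=-1$ at such a point. The derivative with respect to $u$ is $e_1$ times a unit, which proves the last claim.
\end{proof}

On $X^\circ:=X[1/t]$, the last equation of \eqref{eq:star} merely determines $t'$. Therefore
\begin{equation}\label{eq:open}
X^\circ=V(P_{r_a}-t^{d_a}\mid a)\ \subset\ \A^1[1/t]\times\prod_aW_{r_a}.
\end{equation}
We say that arm $a$ is \emph{critical} at $\xi\in X^\circ$ if $r_a$ is even and $\xi$ projects to $o\in W_{r_a}$.

\begin{prop}\label{Prop:local}
Assume that $\Delta\neq C_n,G_2$. Let $\xi\in X^\circ$, and let $2m_1,\dots,2m_k$ be the weights of the arms that are critical at $\xi$.
\begin{enumerate}
\item If $k\leq1$, then $X$ is regular at $\xi$.
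\item If $k\geq2$, then $X$ is singular at $\xi$, and there it is a cylinder over
\[
V(q_{m_1}-q_{m_2},\ \dots,\ q_{m_1}-q_{m_k}),
\]
the $k$ forms being taken in disjoint sets of variables. For $k=2$, this is the $A_1$-singularity in $\A^{2m_1+2m_2}$.
\item $\Sing X^\circ$ is the union, over all pairs $a<b$ with $r_a$ and $r_b$ special, of the sets
\[
Z_{ab}:=\{\xi\mid a\text{ and }b\text{ are critical at }\xi\}=\{t=-1\}\times\{o\}\times\{o\}\times\prod_{c\neq a,b}L_{r_c}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
On each factor $W_{r_a}$ in \eqref{eq:open}, use the chart from Proposition~\ref{Prop:key}. The equation of a non-critical arm sets one coordinate equal to a power of $t$. This coordinate occurs in no other equation, so we delete it together with the equation. Since $d_a=1$ for all arms of even weight, the remaining equations are
\[
t=(-1)^{m_j}+q_{m_j}\qquad(1\leq j\leq k).
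\]
Evaluating at $\xi$ shows that all constants $(-1)^{m_j}$ equal $t(\xi)$. If $k\geq1$, we eliminate $t$ by the first equation. For $k\leq1$ no equation is left. For $k\geq2$ we are left with the quadrics in (2), which lie in $\mathfrak m_\xi^2$. This proves (1) and (2).

By the table, of any two arms of even weight at least one has weight $2$. If both are critical, it follows that $t=-1$ and that both weights are special. All $d_c$ equal $1$ when such a pair exists, so the equations of the other arms define the $L_{r_c}$. This proves (3).
\end{proof}

\section{Singularities in the quiver cases}\label{S:quiver}

In the types $A,D,E$ we have $\Sing X=\Sing X^\circ$ by Lemma~\ref{L:zero}. It remains to insert the weights into Proposition~\ref{Prop:local}.

\subsection{$A_n$ cluster algebras}\label{SS:A}
The weights are $(2,n-1)$, so $X$ is singular exactly when $n-1$ is special. In that case $\Sing X=Z_{12}$ is one point, of type $A_1$ in $\A^{n+1}$. By \eqref{eq:special}, this is Theorem~\ref{Thm:A}(1).

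\subsection{$D_n$ cluster algebras}
The weights are $(2,2,n-2)$. The singular locus always contains $Y_0:=Z_{12}\cong L_{n-2}$, which has dimension $n-3$ and is described by Corollary~\ref{Cor:L}.

Suppose that $n-2$ is not special, which is the hypothesis of (4)(b). Then $n\geq5$, and $\Sing X=Y_0$ is regular and irreducible. Only the first two arms are critical on $Y_0$, because $o\notin L_{n-2}$. So along $Y_0$ we find a cylinder over the $A_1$-singularity in $\A^4$.

Suppose that $n-2=2m$ is special. Then $\Sing X=Y_0\cup Z_{13}\cup Z_{23}$. Both $Z_{13}$ and $Z_{23}$ are copies of $L_2$, so together they consist of four lines $Y_1,\dots,Y_4$. There is exactly one point $0$ at which all three arms are critical. It is the singular point of $Y_0$, and the local equations of $X$ at $0$ are $uv=\tilde u\tilde v=q_m$, where $\tilde u,\tilde v$ are the coordinates of the second arm. At every other singular point exactly two arms are critical. Their weights are $(2,2)$ on $Y_0$ and $(2,n-2)$ on $Y_1,\dots,Y_4$. This gives cylinders over the $A_1$-singularities in $\A^4$ and $\A^n$, respectively.

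For the embedding, we adapt a substitution from \cite[Section~4.2]{BFMS}. Put $z:=z_3$ and $w:=vt'-\tilde uz$. From $uv=\tilde u\tilde v=1+t$ and $tt'=1+u\tilde uz$ we get
\[
t=\tilde u\tilde v-1,\qquad t'=uw-1,\qquad v=tw-\tilde uz .
\]
Thus $u,w,\tilde u,\tilde v$ and the coordinates of $W_{n-2}$ generate $\cA(D_n)$, and they embed $X$ in $\A^4\times W_{n-2}=\A^{n+2}$. At a singular point, $t=-1$ and the second or third arm is critical. Hence $\tilde uz=0$ by \eqref{eq:origin}, and so $w=-v$. Consequently $Y_0$ is mapped to $\{0\}\times L_{n-2}$. In the special case, $0$ is mapped to the origin and $Y_1,\dots,Y_4$ to the first four coordinate axes. For $n=4$, the set $\{0\}\times L_2$ consists of the other two axes. This proves Theorem~\ref{Thm:A}(4).

\subsection{$E_6,E_7,E_8$ cluster algebras}
The weights are $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. A second special weight occurs only for $E_7$ and $p=2$. Then $\Sing X=Z_{13}\cong L_3$ is a regular surface. The critical arms have weights $2$ and $4$, which gives a cylinder over the $A_1$-singularity in $\A^6$. This proves Theorem~\ref{Thm:A}(5), as well as (7) for $E_6$ and $E_8$.

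\section{Singularities in the non-quiver cases}\label{S:nonquiver}

\subsection{$B_n$ cluster algebras}
The exponent $e_1$ does not appear in \eqref{eq:open}, so $X^\circ$ is the same as in type $A_n$. For $p\neq2$, Lemma~\ref{L:zero} and Section~\ref{SS:A} therefore give the result.

Let $p=2$. Then $X^\circ$ has one singular point, of type $A_1$, if $n$ is odd, and none if $n$ is even. Near $V(t)$, Lemma~\ref{L:zero} gives the equation
\[
tt'=1+u^2P_{n-2},
\]
with $u$ invertible. A point with $t=0$ is regular if $t'\neq0$ or if $P_{n-2}$ is a coordinate there. By Proposition~\ref{Prop:key}, this covers all such points when $n$ is odd. For $n=2m+2$ it leaves a single point, which lies over $o$ and has $t=t'=0$ and $u=1$. Near it $P_{n-2}=1+q_m$, and the equation becomes
\[
(u+1)^2+tt'+u^2q_m=0 .
\]
Absorbing the unit $u^2$ into $s_2,s_4,\dots,s_{2m}$ shows that this is of type $A_1$. Theorem~\ref{Thm:A}(2) follows.

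\subsection{$C_n$ cluster algebras}
By Lemma~\ref{L:zero}, it suffices to study $X^\circ$. Write $P:=P_{n-1}$. Eliminating $t=P$ from \eqref{eq:open} gives
\[
X^\circ=V(uv-1-P^2)\subset\A^2\times W_{n-1}[1/P].
\]
A singular point must satisfy $u=v=0$, and hence $P^2=-1$.

Let $p\neq2$. At such a point $P\neq\pm1$, so $P$ is a coordinate by Proposition~\ref{Prop:key}. The derivative with respect to this coordinate is $-2P\neq0$. Thus $X$ is regular.

Let $p=2$. The equation is now $uv+(P+1)^2=0$, so
\[
\Sing X=V(u,v,P+1)\cong L_{n-1}.
\]
Setting $x_{n-1}=-1=1$ in \eqref{eq:arm} yields the exchange relations of the linearly oriented diagram $A_{n-2}$. Hence $L_{n-1}\cong X(A_{n-2})$. Its singularities are given by Corollary~\ref{Cor:L}, and $n-1$ is special exactly when $n$ is odd. Wherever $P+1$ is a coordinate, $X$ is a cylinder over $V(uv+s_0^2)$. By Proposition~\ref{Prop:key}, the only exception is the point $o$ for $n=2m+1$. There $P+1=q_m$, and the equation is $uv+q_m^2=0$. This proves Theorem~\ref{Thm:A}(3).

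\subsection{$F_4$ and $G_2$ cluster algebras}
Again Lemma~\ref{L:zero} reduces us to $X^\circ$. The diagram $F_4$ has only one arm of even weight, so $X(F_4)$ is regular by Proposition~\ref{Prop:local}. This completes Theorem~\ref{Thm:A}(7).

For $G_2$, the set $X^\circ$ is given by $uv=1+t^3$ with $t$ invertible. If $p\neq3$, the derivative $3t^2$ vanishes nowhere on it. If $p=3$, the equation is $uv=(1+t)^3$, which has one singular point, of type $A_2$. This proves (6) and finishes the proof of Theorem~\ref{Thm:A}. \qed

\end{document}
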